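\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Derivation of the Capacity Region of the Finite-State Multiple Access Channel with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permuter and Weissman gave inner and outer bounds, in terms of directed information, on the capacity region of the Finite-State Multiple Access Channel (FS-MAC) with time-invariant feedback. They showed that the bounds meet for indecomposable channels without feedback, and for channels whose state is an ergodic Markov chain unaffected by the inputs. We give a short, self-contained proof of these theorems. When independent code-trees are sent in consecutive blocks, the blocks form a finite Markov chain. A decoder that thresholds empirical mutual information therefore achieves every rate pair that is supported by all stationary regimes of this chain. This one statement yields:
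\begin{itemize}
\item the inner bound, by the chain rule;
\item the capacity region without feedback, because a coupling shows that all regimes support almost the same rates;
\item the capacity region with feedback, because there is only one regime.
\end{itemize}
The proof uses neither error exponents nor sup-additivity.
\end{abstract}

\section{Introduction}

Coding theorems for the Multiple Access Channel (MAC) go back to Ahlswede \cite{Ahlswede}, who treated the memoryless case. We first recall the extensions to memory and feedback, and the techniques on which our argument draws.

Gallager \cite[Ch.~4, 5]{Gallager} derived the capacity of indecomposable finite-state channels from a random coding exponent. Permuter, Weissman and Goldsmith \cite{PWG} adapted his method to feedback, using Massey's directed information \cite{Massey}. Kramer \cite{Kramer} used code-trees to express the feedback capacity region of the memoryless MAC through causally conditioned directed information.

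Permuter and Weissman \cite{PW} proved the theorems considered here; later versions, with Chen, are \cite{PWC08,PWC09}. Their proof concatenates code-trees, as Lapidoth and Telatar \cite{LT} had concatenated codewords. It bounds three types of maximum-likelihood errors, differentiates the resulting exponents, and shows that the exponents are sup-additive. A second sup-additivity argument, for planar regions, gives the existence of the limits. Chen, Permuter and Weissman \cite{CPW} later sharpened Gallager's bounds, also for the FS-MAC, by means of Markov set-chains.

The closest alternative to the exponent method is due to Kim \cite{Kim}. For a single sender with finite input memory and ergodic noise, he combined Shannon strategies \cite{Shannon} with strong typicality of super-letters. He also noted that a similar approach applies to several single-user finite-state results. His decoder looks for one prescribed joint distribution. To produce that distribution, he decomposes the super-letter noise process into ergodic modes and arranges for the codeword to visit them evenly.

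Decoding by empirical mutual information originates with Goppa \cite{Goppa} and Csisz\'ar and K\"orner \cite{CK}; see Liu and Hughes \cite{LH} for the memoryless MAC. Lomnitz and Feder \cite{LF} emphasized that the bound on wrong codewords needs no channel model, so that a coding theorem follows from it and a law of large numbers.

In this work we apply the last principle to concatenated code-trees. For \emph{every} FS-MAC, with or without feedback, the transmitted blocks form a finite Markov chain, so their empirical distribution converges. The decoder does not need to know the limit, and the encoders do not need to steer it. This gives one coding theorem, Theorem~\ref{t:block}, from which each direct part of \cite{PW} follows in a few lines. The limits of the regions exist because the regions are squeezed against the operational capacity region. The simplification lies in this combination; the individual ingredients are known. We use only elementary information inequalities, maximal coupling, and textbook facts on finite Markov chains. We do not recover the error exponents that \cite{PW} obtains along the way.

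Sections~\ref{s:model} and~\ref{s:di} set up the model and relate directed information to code-trees. Section~\ref{s:main} states the theorems, and Section~\ref{s:app} applies them to channels of zero capacity. Sections~\ref{s:ach} and~\ref{s:out} prove the inner and outer bounds. Sections~\ref{s:nofb} and~\ref{s:fb} show that the bounds meet, without and with feedback. Section~\ref{s:con} concludes.

\section{Channel Model}\label{s:model}

All alphabets are finite and logarithms are to base 2. Given the current inputs and the entire past, the output and state $(Y_i,S_i)$ have the probability mass function (pmf) $P(y_i,s_i|x_{1i},x_{2i},s_{i-1})$. Encoder $l\in\{1,2\}$ observes $Z_{li}=f_l(Y_i)$ with unit delay. Constant functions $f_l$ describe the channel without feedback.

A code of length $N$ and rate $R=(R_1,R_2)\in\mathbb R_+^2$ carries two uniform messages from sets of sizes $\lceil 2^{NR_l}\rceil$. The messages and $S_0$ are mutually independent. The input $X_{li}$ is a function of message $l$ and $Z_l^{i-1}$, and the decoder sees $Y^N$. Let $P_e(s)$ be the average error probability given $S_0=s$, and let $P_e(\mu)=\sum_s\mu(s)P_e(s)$.

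Fix an initial pmf $\nu$ on $\mathcal S$. The rate $R$ is \emph{achievable under $\nu$} if there are codes of rate $R$, one for each length, with $P_e(\nu)\to0$. The closure of the set of such rates is $\mathcal C_\nu$. Requiring $\max_sP_e(s)\to0$ instead defines the closed region $\mathcal C\subseteq\mathcal C_\nu$.

Throughout, $A$ ranges over $\{1\},\{2\},\{1,2\}$, and $A^c$ is its complement in $\{1,2\}$. We write $R_A=\sum_{l\in A}R_l$, $X_A=(X_l)_{l\in A}$ and $t^+=\max(t,0)$. For $\epsilon\ge0$, the pair $R\ominus\epsilon=((R_1-\epsilon)^+,(R_2-\epsilon)^+)$ satisfies
\begin{equation}\label{e:minus}
(R\ominus\epsilon)_A\le(R_A-\epsilon)^+ .
\end{equation}
For nonempty sets $\mathcal A_n$, $\liminf\mathcal A_n$ consists of the limits of sequences $a_n\in\mathcal A_n$, and $\limsup\mathcal A_n$ consists of their subsequential limits. Both sets are closed. When they agree, their common value is $\lim\mathcal A_n$.

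\section{Directed Information}\label{s:di}

Causal conditioning is denoted by $Q(x^n\|z^{n-1},w)=\prod_{i=1}^nQ(x_i|x^{i-1},z^{i-1},w)$. An \emph{input distribution} is a product
\[
Q=Q(w)\,Q(x_1^n\|z_1^{n-1},w)\,Q(x_2^n\|z_2^{n-1},w),
\]
where $W$ is an auxiliary variable. If $S_0\sim\mu$, the joint pmf of $(W,X_1^n,X_2^n,Y^n)$ is $Q\cdot P_\mu(y^n\|x_1^n,x_2^n)$, where
\[
P_\mu(y^i\|x_1^i,x_2^i)=\sum_{s_0,\dots,s_i}\mu(s_0)\prod_{j=1}^iP(y_j,s_j|x_{1j},x_{2j},s_{j-1}).
\]
The three directed informations under this pmf are
\[
I_A(\mu)=I(X_A^n\to Y^n\|X_{A^c}^n,W)=\sum_{i=1}^nI(X_A^i;Y_i|X_{A^c}^i,Y^{i-1},W).
\]
We write $I_A(s)$ when $\mu$ is the point mass at $s$.

\begin{definition}
An \emph{$n$-scheme} consists of finite-valued variables $(W,U_1,U_2)\sim Q(w)Q(u_1|w)Q(u_2|w)$, independent of $S_0$, and maps $g_{li}$. It is run by sending $X_{li}=g_{li}(U_l,Z_l^{i-1})$ for $i=1,\dots,n$. The values of $U_l$ are called \emph{code-trees}.
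\end{definition}

Once the trees are fixed, the past outputs determine the inputs. Hence
\begin{equation}\label{e:tree}
\Pr\{Y^i=y^i|w,u_1,u_2\}=P_\mu(y^i\|x_1^i,x_2^i),\qquad x_{lj}=g_{lj}(u_l,z_l^{j-1}).
\end{equation}
The next lemma lets us work with ordinary mutual information from now on. It is the code-tree identity of \cite{Kramer}, with single-user versions in \cite{TM,Kim}, and is proved in Appendix~\ref{a:tree}.

\begin{lemma}\label{l:tree}
Every $n$-scheme induces an input distribution, the same for all $\mu$. Every input distribution is induced by an $n$-scheme with the same $W$. For every scheme and $S_0\sim\mu$,
\[
I_A(\mu)=I(U_A;Y^n|U_{A^c},W).
\]
\end{lemma}

\section{Main Theorems}\label{s:main}

The regions of \cite{PW} are
\begin{align*}
\underline{\mathcal R}_n&=\bigcup_{Q}\Big\{R\in\mathbb R_+^2:\ nR_A\le\big(\min_sI_A(s)-\log|\mathcal S|\big)^+\text{ for all }A\Big\},\\
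\mathcal R_n&=\bigcup_{Q:\ W\text{ constant}}\Big\{R\in\mathbb R_+^2:\ nR_A\le I_A(\nu)\text{ for all }A\Big\}.
\end{align*}
Taking the positive part is the convention of \cite{PWC08}, and it can only enlarge $\underline{\mathcal R}_n$.

\begin{theorem}[Inner bound]\label{t:in}
For every FS-MAC with time-invariant feedback and every $n\ge1$, $\underline{\mathcal R}_n\subseteq\mathcal C$.
\end{theorem}

\begin{theorem}[Outer bound]\label{t:out}
For every such channel, if $R$ is achievable under $\nu$, then there are $\epsilon_n\to0$ and, for each $n$, an input distribution with constant $W$ such that
\[
R_A\le\tfrac1nI_A(\nu)+\epsilon_n\quad\text{for all }A.
\]
Moreover, $\mathcal C_\nu\subseteq\liminf\mathcal R_n$ and $\mathcal C=\lim\underline{\mathcal R}_n$.
\end{theorem}

Let $\eta_m$ be the largest total variation distance between the pmfs $P(s_m|x_1^m,x_2^m,s_0)$ and $P(s_m|x_1^m,x_2^m,s_0')$ of $S_m$, over all fixed input words and all $s_0,s_0'$. The channel is \emph{indecomposable} if $\eta_m\to0$. Since $\mathcal S$ is finite, this agrees with the definition in \cite{Gallager,PW}.

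\begin{theorem}[Capacity without feedback]\label{t:nofb}
For an indecomposable FS-MAC without feedback and any $\nu$, the limit $\lim\mathcal R_n$ exists and equals both $\mathcal C_\nu$ and $\mathcal C$.
\end{theorem}

\begin{theorem}[Capacity with feedback]\label{t:fb}
Let the feedback be arbitrary and time-invariant, and let
\begin{equation}\label{e:markov}
P(y_i,s_i|x_{1i},x_{2i},s_{i-1})=T(s_{i-1},s_i)\,P(y_i|x_{1i},x_{2i},s_{i-1}),
\end{equation}
where $\nu$ is the only stationary pmf of the transition matrix $T$. Then $\lim\mathcal R_n$ exists and equals both $\mathcal C_\nu$ and $\mathcal C$. Moreover, if $d$ is the period of the closed class of $T$, then
\begin{equation}\label{e:finite}
\tfrac{n}{n+d-1}\,\mathcal R_n\subseteq\mathcal C\quad\text{for every }n.
\end{equation}
\end{theorem}

Every stationary ergodic state chain meets this hypothesis once its states of probability zero are deleted, and the deletion affects neither $\mathcal C_\nu$ nor $\mathcal R_n$. Periodic chains and transient states are allowed. Since $\mathcal C=\lim\underline{\mathcal R}_n$, the inner and outer bounds have the same limit in both capacity theorems.

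\begin{theorem}[Zero capacity]\label{t:zero}
For the channel of Theorem~\ref{t:fb}, if $\mathcal C_\nu=\{0\}$ without feedback, then $\mathcal C_\nu=\{0\}$ with feedback.
\end{theorem}

\section{Application to Zero Capacity}\label{s:app}

\begin{IEEEproof}[Proof of Theorem~\ref{t:zero}]
We follow the idea of \cite{PW}. By (\ref{e:finite}), $\mathcal R_n=\{0\}$ without feedback, for every $n$. Let $U_l=X_l^n$ be independent uniform words. The chain rule gives $I_{\{1\}}(\nu)\le I_{\{1,2\}}(\nu)$, so $(I_{\{1\}}(\nu)/n,0)\in\mathcal R_n$. Thus $I(X_1^n;Y^n|X_2^n)=0$, and likewise $I(X_2^n;Y^n|X_1^n)=0$.

All input words have positive probability, so $P_\nu(y^n\|x_1^n,x_2^n)$ depends on neither input. By (\ref{e:tree}), $Y^n$ is then independent of the trees in every scheme with feedback. All $I_A(\nu)$ vanish, and Theorem~\ref{t:out} gives the claim.
\end{IEEEproof}

\section{Proof of Achievability (Theorem~\ref{t:in})}\label{s:ach}

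Call a pmf $\pi$ on $\mathcal S$ \emph{invariant} for an $n$-scheme if running the scheme from $S_0\sim\pi$ gives $S_n\sim\pi$.

\begin{theorem}\label{t:block}
Fix an $n$-scheme for any FS-MAC with time-invariant feedback. If $R\in\mathbb R_+^2$ satisfies $nR_A\le I_A(\pi)$ for all $A$ and all invariant $\pi$, then $R\in\mathcal C$.
\end{theorem}

We use two tools. The first is the ergodic theorem for finite Markov chains: \emph{from any start, the empirical pmf of the first $K$ steps converges almost surely to a stationary pmf of the chain, which may be random.} Indeed, the chain almost surely enters a closed communicating class, where the theorem for irreducible chains \cite[Thm.~1.10.2]{Norris} applies.

The second is a standard count of types, the conditional form of \cite[Lemma~1]{LF}. It is proved in Appendix~\ref{a:type}.

\begin{lemma}\label{l:type}
Fix $(v_k,w_k)$ for $k=1,\dots,K$, and draw $U_k\sim Q(\cdot|w_k)$ independently. Let $\hat I$ be the value of $I(U;V|W)$ under the empirical pmf of the triples $(U_k,v_k,w_k)$. Then, for every real $t$,
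\[
\Pr\{K\hat I\ge t\}\le(K+1)^c\,2^{-t},\qquad c=|\mathcal U||\mathcal V||\mathcal W|.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{t:block}]
Fix $\delta>0$. For $N\ge n$, put $K=\lfloor N/n\rfloor$ and $M_l=\lceil2^{N(R_l-2\delta)}\rceil$. These are the message set sizes of a code of rate $R\ominus2\delta$.

\textbf{Encoding.} Draw $W_1,\dots,W_K$ independently from $Q(w)$. Given these, draw trees $U_{lk}(m)\sim Q(u_l|W_k)$ independently for all $l$, $k\le K$ and $m\le M_l$. To send $m_l$, encoder $l$ runs the tree $U_{lk}(m_l)$ in the $k$th block of $n$ channel uses, with the feedback from that block only. The last $N-Kn$ inputs are fixed symbols. Let $\mathbf Y_k$ be the output of block $k$.

\textbf{Decoding.} For a pair $(m_1,m_2)$, let $\hat I_A$ be the value of $I(U_A;U_{A^c},\mathbf Y|W)$ under the empirical pmf of
\[
\big(W_k,\,U_{1k}(m_1),\,U_{2k}(m_2),\,\mathbf Y_k\big),\qquad k=1,\dots,K.
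\]
The pair \emph{passes} if $K\hat I_A\ge N(R_A-\delta)$ for all $A$. The decoder outputs the passing pair if there is exactly one, and declares an error otherwise. We average over codebooks, fix $S_0=s$, and assume by symmetry that $(1,1)$ is sent.

\textbf{The correct pair.} Put
\[
\xi_k=\big(W_k,\,U_{1k}(1),\,U_{2k}(1),\,\mathbf Y_k,\,S_{kn}\big).
\]
Given $\xi_1,\dots,\xi_{k-1}$, the tuple $\xi_k$ is distributed as $(W,U_1,U_2,Y^n,S_n)$ in one run of the scheme from the state $S_{(k-1)n}$. So $(\xi_k)$ is a finite Markov chain, whose transition law does not depend on $N$.

Let $\lambda$ be a stationary pmf of this chain, and let $\pi$ be the marginal of its last coordinate. Taking one step from $\lambda$ shows that $\lambda$ is the pmf of one run from $S_0\sim\pi$. In that run $S_n\sim\pi$, so $\pi$ is invariant. By the ergodic theorem and the continuity of mutual information, there is almost surely an invariant $\pi$ such that, for all $A$,
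\[
\hat I_A\ \longrightarrow\ I(U_A;U_{A^c},Y^n|W)\stackrel{(a)}{=}I_A(\pi)\ge nR_A .
\]
Here (a) uses Lemma~\ref{l:tree} and the independence of $U_1$ and $U_2$ given $W$. Since $K/N\to1/n$, the correct pair passes with probability tending to one.

\textbf{The wrong pairs.} Let $(m_1,m_2)\ne(1,1)$ and $A=\{l:m_l\ne1\}$. The trees $U_{lk}(m_l)$ with $l\in A$ are not used in the transmission. Conditioned on all the $W_k$, the transmitted trees and the outputs, they are therefore still independent, with pmfs $Q(u_l|W_k)$. By Lemma~\ref{l:type} with $U=U_A$ and $V=(U_{A^c},\mathbf Y)$, this pair passes with probability at most $(K+1)^c2^{-N(R_A-\delta)}$, where $c=|\mathcal W||\mathcal U_1||\mathcal U_2||\mathcal Y|^n$. The number of pairs with a given $A$ is
\[
\prod_{l\in A}(M_l-1)\le2^{N(R_A-2\delta)} .
\]
So some wrong pair passes with probability at most $3(K+1)^c2^{-N\delta}\to0$.

We have shown that $\mathbf E\big[\sum_sP_e(s)\big]\to0$. For each $N$, choose a codebook for which the sum is at most its mean. Then $\max_sP_e(s)\to0$, so $R\ominus2\delta\in\mathcal C$. Letting $\delta\to0$ gives $R\in\mathcal C$.
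\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:in}]
Let $R\in\underline{\mathcal R}_n$, and realize its input distribution by a scheme, using Lemma~\ref{l:tree}. For any $\pi$ and $S_0\sim\pi$, the chain rule gives
\[
\sum_s\pi(s)I_A(s)=I(U_A;Y^n|U_{A^c},W,S_0)\le I(U_A;Y^n,S_0|U_{A^c},W)\le I_A(\pi)+\log|\mathcal S| .
\]
As $I_A(\pi)\ge0$, we obtain $nR_A\le(\min_sI_A(s)-\log|\mathcal S|)^+\le I_A(\pi)$. Theorem~\ref{t:block} applies.
\end{IEEEproof}

\section{Proof of the Outer Bound (Theorem~\ref{t:out})}\label{s:out}

A code of length $n$ and rate $R$ is an $n$-scheme in which $U_l$ is message $l$ and $W$ is constant. There are at most $2^{n(R_1+R_2)+2}$ message pairs. For $S_0\sim\mu$, Lemma~\ref{l:tree} and Fano's inequality give
\[
nR_A\le H(U_A|U_{A^c})=I_A(\mu)+H(U_A|U_{A^c},Y^n)\le I_A(\mu)+n\epsilon_n(\mu),
\]
where $n\epsilon_n(\mu)=1+P_e(\mu)\,[n(R_1+R_2)+2]$.

If $P_e(\nu)\to0$, this is the stated bound with $\epsilon_n=\epsilon_n(\nu)\to0$. By (\ref{e:minus}), $R\ominus\epsilon_n\in\mathcal R_n$. Since a $\liminf$ is closed, $\mathcal C_\nu\subseteq\liminf\mathcal R_n$.

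If $\max_sP_e(s)\to0$, apply the same bound to each point mass. By (\ref{e:minus}), $R\ominus\big(\max_s\epsilon_n(s)+\frac1n\log|\mathcal S|\big)\in\underline{\mathcal R}_n$, so $\mathcal C\subseteq\liminf\underline{\mathcal R}_n$. Theorem~\ref{t:in} gives $\limsup\underline{\mathcal R}_n\subseteq\mathcal C$, and hence $\mathcal C=\lim\underline{\mathcal R}_n$. \hfill\IEEEQED

We now know that $\mathcal C\subseteq\mathcal C_\nu\subseteq\liminf\mathcal R_n\subseteq\limsup\mathcal R_n$ for every FS-MAC. The existence of $\lim\mathcal R_n$, and its equality with both capacity regions, will thus follow from the single inclusion
\begin{equation}\label{e:goal}
\limsup\mathcal R_n\subseteq\mathcal C .
\end{equation}

\section{Capacity Region of the FS-MAC without Feedback}\label{s:nofb}

The following lemma takes the place of \cite[Thm.~4.6.4]{Gallager}. Its proof uses coupling and Fano's inequality, a standard way to compare entropies (see \cite{Zhang}).

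\begin{lemma}\label{l:couple}
Without feedback, for every $n$-scheme, all initial pmfs $\nu,\pi$, and $1\le m\le n$,
\[
I_A(\nu)\le I_A(\pi)+1+(m+n\eta_m)\log|\mathcal Y| .
\]
\end{lemma}

\begin{IEEEproof}
Condition on $(W,U_1,U_2)$, which fixes all the inputs. By convexity, the pmfs of $S_m$ under $\nu$ and under $\pi$ are within $\eta_m$ in total variation. The same holds for the two pmfs of $Y_{m+1}^n$, because they are obtained from those of $S_m$ through a common kernel. Couple these two tails maximally, and then draw the first $m$ outputs of each run from their conditional pmf.

This constructs an output $Y^n$ under $\nu$ and an output $\tilde Y^n$ under $\pi$, with the same $(W,U_1,U_2)$ and with $\Pr\{Y_{m+1}^n\ne\tilde Y_{m+1}^n\}\le\eta_m$. By Lemma~\ref{l:tree} and the chain rule,
\[
I_A(\nu)\le I(U_A;\tilde Y^n,Y^n|U_{A^c},W)\le I_A(\pi)+H(Y^m)+H(Y_{m+1}^n|\tilde Y_{m+1}^n).
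\]
Here $H(Y^m)\le m\log|\mathcal Y|$, and Fano's inequality bounds the last term by $1+n\eta_m\log|\mathcal Y|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:nofb}]
Take $m=\lceil\sqrt n\,\rceil$ and $\Delta_n=\frac1n\big[1+(m+n\eta_m)\log|\mathcal Y|\big]$. Indecomposability gives $\Delta_n\to0$. Let $R\in\mathcal R_n$, with a corresponding scheme. By (\ref{e:minus}) and Lemma~\ref{l:couple},
\[
n(R\ominus\Delta_n)_A\le\big(I_A(\nu)-n\Delta_n\big)^+\le I_A(\pi)\quad\text{for every }\pi .
\]
Theorem~\ref{t:block} gives $R\ominus\Delta_n\in\mathcal C$. Since $\mathcal C$ is closed, (\ref{e:goal}) follows.
\end{IEEEproof}

\section{Capacity Region of the FS-MAC with Feedback}\label{s:fb}

\subsection{Markovian state process}

\begin{IEEEproof}[Proof of Theorem~\ref{t:fb}]
Under (\ref{e:markov}), the invariant pmfs of any $n$-scheme are the stationary pmfs of $T^n$, whatever the feedback. If $d=1$, the only such pmf is $\nu$, and Theorem~\ref{t:block} gives $\mathcal R_n\subseteq\mathcal C$ at once.

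For general $d$ we insert idle symbols, as in \cite{Kim}. If $n'\equiv1\pmod d$, then $\nu$ is again the only stationary pmf of $T^{n'}$. Indeed, such a pmf vanishes on the transient states of $T$. Also, $T^{n'}$ is irreducible on the closed class: any two of its states are joined by paths of all large lengths in some residue class modulo $d$, and some of these lengths are multiples of $n'$.

Given $R\in\mathcal R_n$, append at most $d-1$ fixed inputs to its scheme so that the length becomes $n'\equiv1\pmod d$. Additional outputs cannot decrease mutual information, so the longer scheme satisfies
\[
n'\cdot\tfrac{n}{n+d-1}R_A\le nR_A\le I_A(\nu).
\]
Its only invariant pmf is $\nu$. Theorem~\ref{t:block} gives (\ref{e:finite}), which implies (\ref{e:goal}).
\end{IEEEproof}

\subsection{Markovian state process with limited ISI}

The same proof covers the extension in \cite{PW} to limited intersymbol interference (ISI). Here a Markov chain $V_i$ with a unique stationary pmf $\nu_V$ replaces $S_i$ in (\ref{e:markov}), and the output may also depend on the previous $m$ input pairs. The state consists of $V_i$ and the last $m$ input pairs. Its initial pmf is $\nu=\nu_V\times\rho$, for an arbitrary pmf $\rho$.

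Given $R\in\mathcal R_n$, append between $m$ and $m+d-1$ input pairs to its scheme so that $n'\equiv1\pmod d$. Let the last $m$ pairs be an independent variable $W\sim\rho$, of which each $U_l$ carries a copy, and let the others be fixed. The input part of the final state then has pmf $\rho$ and is independent of $V_{n'}$. So $\nu$ is the only invariant pmf. Since $W$ is independent of the original trees and the first $n$ outputs, $I_A(\nu)$ has not decreased. Theorem~\ref{t:block} gives $\frac n{n'}R\in\mathcal C$, and (\ref{e:goal}) follows as before.

\section{Conclusions and Future Directions}\label{s:con}

The inner bound and both capacity theorems of \cite{PW} follow from Theorem~\ref{t:block}, whose proof is a count of types together with the ergodic theorem for finite Markov chains. The hypotheses on the channel serve only to compare the invariant pmfs of a scheme with the given initial pmf. A natural next step is to look for other channels with feedback whose encoders can control this invariant pmf at negligible cost in rate. For such channels the same argument would identify the capacity region.

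\appendices

\section{Proof of Lemma~\ref{l:tree}}\label{a:tree}

Let $g_l^n(u_l,z_l^{n-1})$ be the input word that the tree $u_l$ produces along $z_l^{n-1}$. Multiply (\ref{e:tree}), with $i=n$, by $Q(w)Q(u_1|w)Q(u_2|w)$, and sum over the trees that produce $x_1^n$ and $x_2^n$. The result is $Q\cdot P_\mu(y^n\|x_1^n,x_2^n)$, with
\[
Q(x_l^n\|z_l^{n-1},w)=\Pr\{g_l^n(U_l,z_l^{n-1})=x_l^n\,|\,W=w\}.
\]
By the chain rule, the right side is a product of $n$ conditional pmfs, the $i$th of which involves only $x_l^i$, $z_l^{i-1}$ and $w$. So it is a causally conditioned pmf, and it does not involve $\mu$.

Conversely, given $Q$, let $U_l$ be a table with one entry for each history $(x_l^{i-1},z_l^{i-1})$, $1\le i\le n$. Given $W=w$, draw all entries of both tables independently, each from its pmf $Q(x_{li}|x_l^{i-1},z_l^{i-1},w)$. Each encoder sends the entry for its current history. This scheme induces $Q$.

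Finally, fix $B\subseteq\{1,2\}$ and average (\ref{e:tree}) over $u_{B^c}$. The pmf of $U_{B^c}$ given $(w,u_B)$ does not involve $u_B$. Hence $\Pr\{Y^i=y^i|w,u_B\}$ depends on $u_B$ only through $x_B^i$. Dividing by the same expression for $i-1$ shows that this is also true of $\Pr\{Y_i=y_i|y^{i-1},w,u_B\}$. Since $X_B^i$ is a function of $(U_B,Y^{i-1})$,
\[
H(Y^n|U_B,W)=\sum_{i=1}^nH(Y_i|Y^{i-1},U_B,W)=\sum_{i=1}^nH(Y_i|Y^{i-1},X_B^i,W).
\]
Subtracting the case $B=\{1,2\}$ from the case $B=A^c$ gives the identity. \hfill\IEEEQED

\section{Proof of Lemma~\ref{l:type}}\label{a:type}

Fix a possible empirical pmf $\hat P(u,v,w)$, and let $\hat H$ denote entropy under it. By the nonnegativity of divergence, each sequence $u^K$ that yields $\hat P$ has probability
\[
\prod_kQ(u_k|w_k)\le2^{-K\hat H(U|W)} .
\]
Each such sequence has probability exactly $2^{-K\hat H(U|V,W)}$ under the pmf $\prod_k\hat P(u_k|v_k,w_k)$, so there are at most $2^{K\hat H(U|V,W)}$ of them. Thus $\hat P$ occurs with probability at most $2^{-K\hat I}$. There are at most $(K+1)^c$ empirical pmfs, and summing over those with $K\hat I\ge t$ proves the lemma. \hfill\IEEEQED

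\begin{thebibliography}{99}

\bibitem{Ahlswede} R. Ahlswede, ``Multi-way communication channels,'' in \emph{Proc. 2nd Int. Symp. Inf. Theory} (Tsahkadsor, 1971), 1973, pp. 23--52.

\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{PWG} H. H. Permuter, T. Weissman, and A. J. Goldsmith, ``Finite state channels with time-invariant deterministic feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 2, 2009.

\bibitem{Massey} J. L. Massey, ``Causality, feedback and directed information,'' in \emph{Proc. Int. Symp. Inf. Theory Appl.}, 1990, pp. 303--305.

\bibitem{Kramer} G. Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 1, 2003.

\bibitem{PW} H. Permuter and T. Weissman, ``Capacity region of the finite-state multiple access channel with and without feedback,'' arXiv:0708.0271, 2007.

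\bibitem{PWC08} H. H. Permuter, T. Weissman, and J. Chen, ``New bounds for the capacity region of the finite-state multiple access channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008, pp. 394--398; arXiv:0802.1380.

\bibitem{PWC09} H. H. Permuter, T. Weissman, and J. Chen, ``Capacity region of the finite-state multiple-access channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 6, 2009.

\bibitem{LT} A. Lapidoth and \.I. E. Telatar, ``The compound channel capacity of a class of finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 3, 1998.

\bibitem{CPW} J. Chen, H. Permuter, and T. Weissman, ``Tighter bounds on the capacity of finite-state channels via Markov set-chains,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 8, 2010.

\bibitem{Kim} Y.-H. Kim, ``A coding theorem for a class of stationary channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 4, 2008; arXiv:cs/0701041.

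\bibitem{Shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol. 2, pp. 289--293, 1958.

\bibitem{Goppa} V. D. Goppa, ``Nonprobabilistic mutual information without memory,'' \emph{Probl. Control Inf. Theory}, vol. 4, pp. 97--102, 1975.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{LH} Y.-S. Liu and B. L. Hughes, ``A new universal random coding bound for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 2, 1996.

\bibitem{LF} Y. Lomnitz and M. Feder, ``Communication over individual channels,'' arXiv:0901.1473, 2009.

\bibitem{TM} S. Tatikonda and S. Mitter, ``The capacity of channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 1, 2009.

\bibitem{Norris} J. R. Norris, \emph{Markov Chains}. Cambridge University Press, 1997.

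\bibitem{Zhang} Z. Zhang, ``Estimating mutual information via Kolmogorov distance,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 9, 2007.

\end{thebibliography}
\end{document}
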